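\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{latexsym,amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newcommand\proof{\noindent\emph{Proof.}\ }
\newcommand\qed{\hfill$\Box$\medskip}
\newcommand\R{\mathbb R}
\newcommand\Rp{\mathbb R_+}
\newcommand\V{\mathbf V}
\newcommand\B{\mathbf B}
\newcommand\one{\mathbf 1}
\newcommand\Ex{\mathbb E}
\newcommand\app{\lhd}

\begin{document}

\title{Algebraicity of Kantorovich--Rubinshte\u\i n Quasi-Metrics\\
on Valuations and Previsions: the Exact Hypotheses}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Goubault-Larrecq proved that the probability valuations, and
several kinds of previsions, on an algebraic Yoneda-complete quasi-metric
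space form an algebraic Yoneda-complete space under the bounded
Kantorovich--Rubinshte\u\i n quasi-metrics, whose topology is the weak
topology. We obtain the same conclusion over every \emph{continuous}
Yoneda-complete space, even one without center points, and we show that
continuity is necessary. The conclusion also holds for previsions that are
neither sublinear nor superlinear, for forks without any side condition, and
for valuations of arbitrary mass. For the unbounded quasi-metric on
normalized functionals, it holds if and only if the roots of the space are
dense. We also characterize the continuous spaces whose probability
valuations are algebraic, or continuous, under the unbounded quasi-metric,
with no requirement on the topology. This answers three questions of
Goubault-Larrecq.
\end{abstract}

\section{Introduction}

The probability measures on a complete separable metric space are complete
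for the Kantorovich--Rubinshte\u\i n distance, and bounded versions of that
distance induce the weak topology. Goubault-Larrecq \cite{GL17} carried this
over to quasi-metric spaces $X,d$, and from measures to the non-linear
functionals called previsions. His quasi-metrics are
\[
  D^a(F,G)=\sup_h\,(F(h)-G(h))^+\qquad(0<a\le\infty),
\]
where $h$ ranges over the bounded, lower semicontinuous, $1$-Lipschitz maps
with $0\le h\le a$. He writes $d^a_{\rm KR}$ for $D^a$, and $d_{\rm KR}$ for
the unbounded quasi-metric $D=D^\infty$.

His main theorem, later published in the series \cite{GL21}, says the
following for finite $a$. If $X$ is algebraic Yoneda-complete, then so are the
spaces of (sub)normalized linear, sublinear and superlinear previsions, and
their topology is the weak topology. If $X$ is only continuous, those spaces
are shown to be continuous. Forks are covered if addition of lower
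semicontinuous maps is almost open and, in the normalized case, $X$ is
compact. Arbitrary previsions have since been studied as topological spaces
\cite{GL26}.

We strengthen this theorem in three ways.
\begin{enumerate}
\item For finite $a$, those spaces are \emph{algebraic} as soon as $X$ is
  \emph{continuous} (Theorem~\ref{thm:bounded}). This is optimal: for a
  Yoneda-complete $X$, the conclusion holds for probability valuations and
  all finite $a$ if and only if $X$ is continuous
  (Theorem~\ref{thm:converse}).
\item The result holds for arbitrary (sub)normalized previsions, for
  (sub)normalized forks with no side condition, and for the space of all
  continuous valuations (Theorem~\ref{thm:allval}). The last case answers
  Question~2 of \cite[Section~16]{GL17}, where a negative answer was expected.
\item For the unbounded quasi-metric $D$ and a continuous $X$, we find
  necessary and sufficient conditions (Theorems~\ref{thm:cont},
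  \ref{thm:alg}, \ref{thm:Vcont} and~\ref{thm:Valg}). This answers
  Questions~1 and~3 there.
\end{enumerate}
The table gives the conditions of item~3 for normalized functionals. The terms
are defined in Sections~\ref{sec:roots} and~\ref{sec:local}. We leave two
entries open.
\begin{center}\small
\begin{tabular}{l|llll}
 & continuous & continuous, & algebraic & algebraic,\\
 & & weak topology & & weak topology\\\hline
linear & almost uniform & a root & uniform local roots, & dense roots\\
 & local roots & & dense minimal points & \\
sublinear & a root & a root & dense roots & dense roots\\
superlinear & a finite root set & a finite root set & dense roots & dense roots\\
arbitrary & a finite root set & a finite root set & dense roots & dense roots\\
forks & (open) & a root & (open) & dense roots
\end{tabular}
\end{center}

The idea behind item~1 can be seen on the chain $[0,1]$, whose only center
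point is $0$. There $D^1$ is the one-sided Kolmogorov distance, and Lebesgue
measure is a center point, essentially by P\'olya's theorem on uniform
convergence of distribution functions. In general we create center points by
spreading a unit mass along a densely ordered way-below chain of formal balls.
Probabilistic choice is essential here: the Hoare powerdomain of that chain is
the chain itself, which is not algebraic.

Item~3 also corrects two statements. Sections~11.4 and~11.7 of \cite{GL17}
assert that, for algebraic $X$, the subprobability valuations are algebraic
under $D$, and so are the probability valuations if $X$ has a root. For a
one-point space, respectively a two-element chain, one obtains the chain
$[0,1]$, so both assertions fail. The cause lies in Section~10.4 there:
truncated subtraction is not upper semicontinuous at $(\infty,\infty)$. This
does not affect finite $a$. That those two spaces of valuations are continuous
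and carry the weak topology is already stated in \cite{GL21}; our proof of it
does not go through algebraicity.

\subsection{Outline}

Section~\ref{sec:basics} fixes notation, and Section~\ref{sec:complete} deals
with completeness. Section~\ref{sec:prep} contains three tools: a criterion
for continuity and algebraicity, a finite-dimensional approximation of
previsions, and the spreading construction. Section~\ref{sec:rooted} treats
$D$ in the presence of roots. The results on $D^a$ follow in
Section~\ref{sec:bounded}, because every point of a bounded space is a root.
Section~\ref{sec:val} treats probability valuations on spaces without roots.

\section{Basics}\label{sec:basics}

\subsection{Quasi-Metric Spaces}

Quasi-metrics may take the value $\infty$. A poset is a quasi-metric space,
with $d(x,y)=0$ if $x\le y$ and $\infty$ otherwise. A real-valued map $h$ is
$1$-Lipschitz if $h(x)\le h(y)+d(x,y)$. The formal balls
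$(x,r)\in X\times\Rp$ form a poset $\B X$, where $(x,r)\le(y,s)$ means
$d(x,y)\le r-s$. The topology of $X$, which we call its \emph{Scott topology},
is induced from the Scott topology of $\B X$ along $x\mapsto(x,0)$.

We say that $X$ is \emph{complete} (Yoneda-complete) if $\B X$ is a dcpo, and
\emph{continuous} if $\B X$ is a continuous dcpo. A point $x$ is a
\emph{center point} if $\{(y,s)\mid d(x,y)<\epsilon-s\}$ is Scott-open for
every $\epsilon>0$. A complete space is \emph{algebraic} if every $(x,0)$ is a
directed supremum of balls centered at center points. So, for us, both
adjectives include completeness. Algebraic spaces are continuous.

Let $L$ be the set of bounded, lower semicontinuous, $1$-Lipschitz maps
$X\to\Rp$, and let $L^a=\{h\in L\mid h\le a\}$. We use the following facts on
complete spaces; see \cite[Chapter~7]{GL13}, \cite{GLN17} and
\cite[Sections~2 and~6]{GL17}.
\begin{itemize}
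\item[(B1)] The supremum $(x,r)$ of a directed family $(x_i,r_i)$ is given by
  $r=\inf r_i$ and $d(x,y)=\lim d(x_i,y)$ for all $y$. (These conditions yield
  a supremum in any quasi-metric space.) In particular, suprema commute with
  translation of radii, and $x_i\to x$ in the Scott topology.
\item[(B2)] Each $d(\cdot,y)$ is lower semicontinuous. A $1$-Lipschitz map
  $h\ge0$ is lower semicontinuous if and only if $(x,r)\mapsto h(x)-r$ is
  Scott-continuous, that is, $h(x)=\lim h(x_i)$ in the situation of (B1).
  Every lower semicontinuous map $X\to[0,\infty]$ is a directed supremum of
  members of the cone $\Rp L=\bigcup_{\alpha>0}\alpha L^a$.
\item[(B3)] If $X$ is continuous and $c\in\Rp$, then $(x,r)\ll(y,s)$ if and
  only if $(x,r+c)\ll(y,s+c)$.
\end{itemize}

\emph{From now on $X$ is non-empty and, except in Section~\ref{sec:converse},
continuous.} Let
\[ w(b,x)=\inf\{r\mid(b,r)\ll(x,0)\}. \]

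\begin{lem}\label{lem:w}
We have $d\le w$ and $w(b',x')\le d(b',b)+w(b,x)+d(x,x')$. If
$(b,r)\ll(x,s)$, then $w(b,x)\le r-s$. Each $w(b,\cdot)$ is upper
semicontinuous. For every $\epsilon>0$, every neighborhood of $x$ contains a
point $b$ with $w(b,x)<\epsilon$.
\end{lem}
\proof The inequalities follow from (B3) and $(x,d(x,x'))\le(x',0)$. The set of
balls way above $(b,r)$ is Scott-open, which gives upper semicontinuity. A
Scott-open set containing $(x,0)$ contains balls $(b,r)\ll(x,0)$ of
arbitrarily small radius, and then contains $(b,0)$. \qed

\subsection{Previsions}

A \emph{prevision} is a Scott-continuous, positively homogeneous map $F$ from
the lower semicontinuous maps $X\to[0,\infty]$ to $[0,\infty]$. It is
\emph{normalized} if $F(h+c)=F(h)+c$ for all $c\in\Rp$, and
\emph{subnormalized} if $\le$ holds. We consider five \emph{kinds} of
functionals: linear, sublinear, superlinear and arbitrary previsions, and
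forks. A \emph{fork} is a pair of a superlinear prevision $F^-$ and a
sublinear prevision $F^+$ satisfying Walley's condition
\[ F^-(h+h')\le F^-(h)+F^+(h')\le F^+(h+h'). \]
Statements about forks are read componentwise, and the distance between two
forks is the maximum of the distances between their components. If $F_1,\dots,
F_n$ are linear, then $(\min F_i,\max F_i)$ is a fork. In particular, we see a
linear prevision as a functional of every kind. Each kind is closed under
convex combinations.

Linear previsions are identified with continuous valuations. They form $\V X$,
and the normalized ones form $\V_1X$. A valuation $\sum p_n\delta_{x_n}$ of
finite mass is \emph{simple} if the sum is finite, and \emph{discrete} if it
is countable.

$D^a$ is defined as in the introduction, with $h\in L^a$ and
$\infty-\infty=0$. The \emph{weak topology} is generated by the sets
$\{F\mid F(h)>c\}$, and by (B2) it suffices to take $h\in L^a$. On valuations
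one may take characteristic maps of open sets instead. Each $D^a(\cdot,G)$ is
weakly lower semicontinuous. For normalized functionals, only the maps with
$\inf h=0$ matter in $D^a$, and $D(F,\delta_y)=F(d(\cdot,y))$.

\subsection{Roots}\label{sec:roots}

A finite set $S$ is a \emph{root set} if $\sup_y\min_{o\in S}d(o,y)<\infty$. A
point $o$ is a \emph{root} if $\{o\}$ is a root set. Write $x\preceq y$ if
$d(x,y)<\infty$. This is a preorder, and a point $x$ is \emph{minimal} if
$y\preceq x$ implies $x\preceq y$. Every point $\preceq$-below a minimal point
is minimal. If $X$ has a root, then its minimal points are exactly its roots.

\begin{lem}\label{lem:min}
\begin{enumerate}
\item If the minimal points are dense and $w(b,x)<\infty$, then $b$ is minimal.
\item Let $S$ be a non-empty finite set such that every point $\preceq$-below
  a point of $S$ is $\preceq$-above a point of $S$. Then either $S$ has a
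  $\preceq$-least element, or it contains two points with no common
  $\preceq$-lower bound in $X$.
\end{enumerate}
\end{lem}
\proof (1) The non-empty open set $\{w(b,\cdot)<\infty\}$ contains a minimal
point, and $b$ is below it. (2) The minimal elements of $S$ are minimal in
$X$. Either they are all equivalent, or two are inequivalent and have no
common lower bound. \qed

\section{Yoneda-Completeness}\label{sec:complete}

Several cases of the next proposition are in \cite{GL17}. We give one proof
for all, modeled on the nested compact sets of the consonance argument in
\cite[Section~7]{GL17}.

\begin{prop}[Yoneda-completeness]\label{prop:complete}
Let $0<a\le\infty$. The functionals of each kind form a complete space under
$D^a$, and so do the subnormalized and the normalized ones. The supremum
$(F,r)$ of a directed family $(F_i,r_i)$ is given by $r=\inf r_i$ and
$F(h)=\lim F_i(h)$ for $h\in L$. The weak topology is coarser than the Scott
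topology.
\end{prop}
\proof For $h\in\alpha L^a$ the net $F_i(h)-\alpha(r_i-r)$ is monotone, so its
supremum is $\Lambda(h)=\lim F_i(h)$. Thus $\Lambda$ is monotonic and
homogeneous on $\Rp L$, and preserves directed suprema inside each
$\alpha L^a$. We claim more: if $(g_j)$ is directed in $\Rp L$,
$h\in\alpha L^a$, $h\le\sup g_j$ and $\Lambda(h)>\theta\ge0$, then
$\Lambda(g_j)>\theta$ for some $j$.

Let $\alpha_n=2^n\alpha$. For $c>0$, call $(c-\alpha_nw(b,\cdot))^+$ the
\emph{$n$-cone} $(b,c)$. By Lemma~\ref{lem:w}, every $k\in\alpha_nL^a$ is the
supremum of the $n$-cones with $c<k(b)$, and those lie in $\alpha_nL^a$.
Starting from $k_{-1}=h$, we can therefore choose a finite maximum $k_n$ of
$n$-cones with $c<k_{n-1}(b)$, such that $\Lambda(k_n)>\theta$. Each cone
$(b',c')$ of $k_{n+1}$ has a parent $(b,c)$ in $k_n$ with
$\alpha_nw(b,b')<c-c'$, and lies below that parent.

Call a cone bad if it lies below no $g_j$. Parents of bad cones are bad. Along
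an infinite branch $(b_n,c_n)$, the balls $(b_n,c_n/\alpha)$ increase to some
$(x,c_\infty/\alpha)$, and $h(x)\ge h(b_0)-(c_0-c_\infty)>c_\infty$. Pick $j$
with $g_j(x)>c_\infty$. For large $n$, $g_j$ is $\alpha_n$-Lipschitz and
$g_j(b_n)>c_n$, so $(b_n,c_n)$ is not bad. By K\"onig's lemma, some $k_n$ has
no bad cone. Then $k_n\le g_j$ for some $j$, which proves the claim.

By the claim and (B2), $F(f)=\sup\{\Lambda(h)\mid h\in\Rp L,\ h\le f\}$ is a
prevision extending $\Lambda$. The inequalities defining the kinds and
(sub)normalization pass to the limit on $\Rp L$, and extend by
Scott-continuity. Finally $F(h)-r=\sup_i(F_i(h)-r_i)$ for $h\in L^a$. Hence
$(F,r)$ is the supremum, and each map $(F,r)\mapsto F(h)-r$ is
Scott-continuous, which gives the last assertion. \qed

\begin{cor}\label{cor:minimal}
In the space of normalized functionals of any kind, with $D$, every center
point is minimal.
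\end{cor}
\proof If $D(G,F)<\infty$, the balls $((1-s)F+sG,\,sD(G,F))$ increase to
$(F,0)$ as $s\downarrow0$. If $F$ is a center point, then
$sD(F,G)=D(F,(1-s)F+sG)$ is finite for small $s>0$. \qed

\section{Preparing for Algebraicity}\label{sec:prep}

\subsection{A Criterion}

Let $Y,\partial$ be a complete space. Let $\tau$ be a topology on $Y$, coarser
than the Scott topology, for which each $\partial(\cdot,y)$ is lower
semicontinuous. On spaces of functionals, $\tau$ is the weak topology.

\begin{defi}[Approximation]
For $\epsilon>0$, write $x\app_\epsilon y$ if, for every $y'$ with
$\partial(y,y')<\infty$, there are a $\tau$-neighborhood $U$ of $y'$ and a
$c>0$ such that
\[ \partial(x,v)\le\epsilon+\partial(y,y')
   \quad\text{for all $v\in U$ with $\partial(v,y')\le c$.} \]
The approximation is \emph{strong} if one can always take $c=\infty$. A point
$x$ is \emph{self-approximating} if $x\app_\epsilon x$ for every $\epsilon>0$.
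\end{defi}
If $x\app_\epsilon y$, then $\partial(x,y)\le\epsilon$. By the triangle
inequality,
\begin{equation}\label{eq:shift}
  x\app_\epsilon y\ \text{ and }\ \partial(x',x)+\partial(y,z)\le\theta
  \quad\text{imply}\quad x'\app_{\epsilon+\theta}z,
\end{equation}
and this preserves strength. Approximation among all normalized previsions
implies approximation within each kind, componentwise for forks.

\begin{lem}\label{lem:crit}
Assume that, for all $y$ and $\epsilon>0$, every $\tau$-neighborhood of $y$
contains an $x\app_\epsilon y$. Then $Y$ is continuous. If the approximations
can be chosen strong, then $\tau$ is the Scott topology. If $x$ can be chosen
self-approximating, then $Y$ is algebraic.
\end{lem}
\proof Let $x\app_\epsilon y$, and let a directed family $(y_i,r_i)$ have
supremum $(y',r')$. Since $y_i\to y'$ and $\partial(y_i,y')\to0$,
\begin{equation}\label{eq:event}
  \partial(x,y_i)\le\epsilon+\partial(y,y')\quad\text{eventually.}
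\end{equation}
Hence $(x,s+r)\ll(y,r)$ for all $s>\epsilon$ and $r\ge0$. It also follows from
(\ref{eq:event}) that self-approximating points are center points.

Let $I_y$ be the set of balls $(x,s)$ such that $x\app_\epsilon y$ for some
$\epsilon<s$. For the second assertion keep only strong approximations, and
for the third only self-approximating points. Take two members $(x_j,s_j)$,
with witnesses $\epsilon_j$, and take $U$ and $c$ that serve for both at
$y'=y$. Choose $\theta\le c$ with $2\theta\le s_j-\epsilon_j$ for both $j$, and
an eligible $x\in U$ with $x\app_\theta y$. Then
$\partial(x_j,x)\le\epsilon_j$, so $(x,2\theta)\in I_y$ is above both. Thus
$I_y$ is directed.

It is bounded by $(y,0)$. Any upper bound $(z,s)$ has $s=0$, and every
$\tau$-neighborhood of $y$ contains points $x$ with $\partial(x,z)$
arbitrarily small, so $\partial(y,z)=0$. Hence $\sup I_y=(y,0)$. This proves
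the third assertion and, by translating radii, the first. For the second, a
Scott-open set containing $(y,0)$ contains some $(x,s)\in I_y$, and
$\partial(x,\cdot)\le s$ on a $\tau$-neighborhood of $y$. \qed

\subsection{Simple Forms}

A \emph{simple form} is a finite expression $g=\max_i\min_j\ell_{ij}$, where
the $\ell_{ij}$ are simple valuations of mass at most $1$. It can be applied
to any map $X\to\Rp$. For a finitely supported $t\colon X\to\Rp$, let
$\hat t=\max_b(t(b)-w(b,\cdot))^+$, which is in $L$. If $g$ is a simple form
or a discrete valuation, and $F$ is a prevision, let
\[
  T(g,F)=\sup_t\,(g(t)-F(\hat t)),\qquad
  T^M(g,F)=\sup_{t\le M}\,(g(t)-F(\hat t)).
\]
Since $t\le h\in L$ implies $\hat t\le h$, we have
\begin{equation}\label{eq:T}
  D(g,F)\le T(g,F),\qquad T(g,F')\le T(g,F)+D(F,F'),
\end{equation}
and likewise for $D^M$ and $T^M$. If $g$ is a simple form or a simple
valuation and $M<\infty$, then \emph{$T^M(g,\cdot)$ is weakly upper
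semicontinuous}. Indeed, we may restrict $t$ to the finitely many atoms of
$g$. Rounding $t$ down to a fine grid lowers $\hat t$ and changes $g(t)$
little. So $T^M(g,\cdot)$ is a uniform limit of finite maxima of upper
semicontinuous maps.

The next lemma replaces the representation theorems used in \cite{GL17}, which
are the source of the side conditions on forks. The sets $K_J$ in its proof
are a version of Walley's natural extension \cite{Wal91}.

\begin{lem}\label{lem:finite}
Let $F$ be a normalized functional, let $H\subseteq L$ be finite with
$\one\in H$, and let $0<\eta<1$. There is a $g$ with $T(g,F)\le\eta$ and
$g(h)\ge F(h)-\eta$ for all $h\in H$, which has the shape
\[ \ell,\qquad\max_i\ell_i,\qquad\min_i\ell_i,\qquad
   \max_i\min_j\ell_{ij},\qquad(\min_i\ell_i,\max_i\ell_i) \]
when $F$ is linear, sublinear, superlinear, arbitrary, or a fork,
respectively. All the $\ell$'s are simple valuations with mass in
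$[1-\eta,1]$.
\end{lem}
\proof Let $F^-=F^+=F$ if $F$ is not a fork. For a finite $S\subseteq X$ and
$t\in\Rp^S$, let
\[ \bar t=\max_{b\in S}t(b)\chi_{\{w(b,\cdot)<\eta\}},\qquad
   f^\pm(t)=F^\pm(\bar t). \]
We apply $f^\pm$ to maps on $X$ by restricting them to $S$. Since
$\bar t\le\hat t+\eta$, the bound on $T$ will follow from $g\le f$.

For $\xi\in\Rp^H$, let $v_\xi=\sum\xi_hh$ and $|\xi|=\sum\xi_h$. As $S$ grows,
$\overline{v_\xi}$ increases to a map above $v_\xi$, by Lemma~\ref{lem:w}.
Both $f^\pm(v_\xi)$ and $F^\pm(v_\xi)$ are Lipschitz in $\xi$, uniformly in
$S$. Using a finite net in the simplex $|\xi|=1$, we can fix $S$ so that
\begin{equation}\label{eq:S}
  f^\pm(v_\xi)\ge F^\pm(v_\xi)-\eta|\xi|/2\quad\text{for all }\xi.
\end{equation}

Let $p(t)=\max_St$ for the superlinear and arbitrary kinds, and $p=f^+$ for
the others. Then $p$ is monotonic and sublinear, and $p(\one)\le1$. From
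$\bar v\le\bar t+\overline{(v-t)^+}$, and from normalization, sublinearity or
Walley's condition according to the kind, we get
\begin{equation}\label{eq:wal}
  f^-(v)\le f^-(t)+p((v-t)^+).
\end{equation}
Let $P=\{\ell\in\Rp^S\mid\ell\le p\text{ on }\Rp^S\}$. This is the set of
linear minorants of the sublinear map $u\mapsto p(u^+)$ on $\R^S$, so
$\max_{\ell\in P}\ell(u)=p(u^+)$. Let $c_h=F^-(h)-\eta/2$ and, for
$J\subseteq H$, let $K_J=\{\ell\in P\mid\ell(h)\ge c_h\text{ for }h\in J\}$.
As $P$ is compact and convex, the minimax theorem gives
\begin{equation}\label{eq:lag}
  \sup_{\ell\in K_J}\ell(u)=\inf_{\xi\in\Rp^J}
  \Big(p((u+v_\xi)^+)-\sum_h\xi_hc_h\Big)\qquad(u\in\R^S).
\end{equation}

Suppose that $J=\{h,\one\}$, or that $J=H$ and $F^-$ is superlinear. Then
$F^-(v_\xi)\ge\sum\xi_hF^-(h)$ on $\Rp^J$, so $\sum\xi_hc_h\le f^-(v_\xi)$ by
(\ref{eq:S}). Taking $u=-t$ in (\ref{eq:lag}) and using (\ref{eq:wal}), we
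find that $K_J\ne\emptyset$ and $\min_{\ell\in K_J}\ell(t)\le f^-(t)$. For a
fork and $h\in H$, we also have $F^+(h+v_\xi)\ge F^+(h)+F^-(v_\xi)$. Then
(\ref{eq:S}) and (\ref{eq:lag}) give
$\max_{\ell\in K_H}\ell(h)\ge F^+(h)-\eta/2$.

For the five kinds in order, take: an element of $K_H$; $\max_h\ell_h$ with
$\ell_h\in K_{\{h,\one\}}$; $\min K_H$; $\max_h\min K_{\{h,\one\}}$; and
$(\min K_H,\max K_H)$. Here minima and maxima are pointwise. Each choice
satisfies $g\le f$ and $g(h)\ge F(h)-\eta/2$ on $H$, and all masses are at
least $1-\eta/2$. Rounding all coefficients down to a fine enough grid makes
the families finite. \qed

\subsection{Spreading Mass Along a Chain}

\begin{lem}\label{lem:spread}
Assume that the minimal points of $X$ are dense. Let $x\in X$, $\epsilon>0$,
and let $H\subseteq L$ be finite. There are a $\lambda\in\V_1X$ and simple
$\lambda_n\in\V_1X$ such that:
\begin{enumerate}
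\item $D(\lambda,\delta_x)\le\epsilon$, and $\lambda(h)>h(x)-\epsilon$ for
  $h\in H$;
\item $D(\lambda,\lambda_n)\to0$ and $T(\lambda_n,\lambda)\to0$;
\item every atom $b$ of every $\lambda_n$ is minimal, and $d(b,x)\le\epsilon$.
\end{enumerate}
\end{lem}
\proof By (B2), there is a ball $(b_0,r_0)\ll(x,0)$ with $r_0\le\epsilon$ and
$h(b_0)-r_0>h(x)-\epsilon$ for $h\in H$. By repeated interpolation, choose
$(b_q,r_q)\ll(x,0)$ for all dyadic $q\in[0,1]$, with
$(b_q,r_q)\ll(b_{q'},r_{q'})$ whenever $q<q'$. Each $b_q$ is minimal by
Lemma~\ref{lem:min}, so $d(b_1,b_0)<\infty$. Let
\[ \lambda_n=2^{-n}\sum_{0\le i<2^n}\delta_{b_{i/2^n}},\qquad
   s_n=2^{-n}\sum_{0\le i<2^n}r_{i/2^n}. \]
Then (3) holds. For $h\in L$, the map $\varphi_h(q)=h(b_q)-r_q$ is
non-decreasing; extend it monotonically to $[0,1]$. Its $n$th lower Riemann
sum is $\lambda_n(h)-s_n$. So the balls $(\lambda_n,s_n)$ increase, and their
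supremum $(\lambda,s)$ satisfies $\lambda(h)-s=\int_0^1\varphi_h$. Since
$\varphi_h(0)\le\varphi_h\le h(x)$ and $0\le s\le\epsilon$, we get (1).

Comparing upper and lower sums gives
\[ \lambda(h)-\lambda_n(h)\le2^{-n}(\varphi_h(1)-\varphi_h(0))
   \le2^{-n}(d(b_1,b_0)+r_0), \]
so $D(\lambda,\lambda_n)\to0$. For $q<q'$ we have
$w(b_q,b_{q'})\le r_q-r_{q'}$, hence $\varphi_{\hat t}(q')\ge t(b_q)-r_q$ for
every $t$. Use this with $q=i/2^n$ on the $i$th open dyadic interval and
integrate: $\lambda(\hat t)-s\ge\lambda_n(t)-s_n$. So
$T(\lambda_n,\lambda)\le s_n-s\to0$. \qed

\section{The Rooted Case}\label{sec:rooted}

In this section the quasi-metric is $D$, and $Y$ is the space of normalized
functionals of one kind.

\subsection{Continuity and the Weak Topology}

Giving up a small proportion of the mass lets us control test maps of any
height. A margin of this sort is familiar from Jones' description of the
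way-below relation on valuations \cite{Jon90}.

\begin{lem}\label{lem:reserve}
Let $F,G$ be normalized previsions, $g$ a simple form, $0<\eta<1$ and
$\kappa\ge0$. Assume that $G(h)\le(1-\eta)g(h)+\kappa$ for all $h\in L$ with
$\inf h=0$. Then $G\app_\epsilon F$ strongly, among all normalized previsions,
for every $\epsilon>T(g,F)+\kappa$.
\end{lem}
\proof Let $D(F,F')<\infty$ and $\gamma=\epsilon-\kappa+D(F,F')$, so that
$T(g,F')<\gamma$. Choose $K$ such that all non-zero coefficients in $g$ are at
least $1/K$, and let $M=K\gamma/\eta$. The set
$U=\{F''\mid T^M(g,F'')<\gamma\}$ is a weak neighborhood of $F'$.

Let $F''\in U$ and $h\in L$ with $\inf h=0$. Let $t=\min(h,Kg(h))$ on the
atoms of $g$, and $t=0$ elsewhere. Each $\ell$ occurring in $g$ has
$\ell(t)\ge\min(\ell(h),g(h))$, so $g(t)=g(h)$. Let $\alpha=\max(1,Kg(h)/M)$.
Then $t/\alpha\le M$ and $\alpha\,\widehat{t/\alpha}\le\hat t\le h$. Therefore
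\[ F''(h)\ge g(h)-\alpha\gamma\ge(1-\eta)g(h)-\gamma\ge G(h)-\kappa-\gamma. \]
So $D(G,F'')\le\epsilon+D(F,F')$. \qed

\begin{thm}[Continuity, unbounded quasi-metric]\label{thm:cont}
$Y$ is continuous and its Scott topology is the weak topology if and only if:
\begin{itemize}
\item $X$ has a root, for linear previsions, sublinear previsions and forks;
\item $X$ has a finite root set, for superlinear and arbitrary previsions.
\end{itemize}
For sublinear, superlinear and arbitrary previsions, continuity of $Y$ alone
implies the condition.
\end{thm}
\proof \emph{Sufficiency.} Let $S$ be a root set, a singleton in the first
case, and let $F_0=\min_{o\in S}\delta_o\in Y$. There is a $C$ with
$F_0(h)\le\inf h+C$ on $L$. Given $F\in Y$, $H$ and $\eta$, take $g$ from
Lemma~\ref{lem:finite}. Obtain $G\in Y$ from $g$ by replacing each $\ell$ with
\[ (1-\eta)\ell+\big(1-(1-\eta)\ell(\one)\big)F_0. \]
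Then $G(h)\ge(1-\eta)(F(h)-\eta)$ on $H$, and $G(h)\le(1-\eta)g(h)+2\eta C$
when $\inf h=0$. By Lemma~\ref{lem:reserve}, $G\app_{(2+2C)\eta}F$ strongly.
With $H$ large and $\eta$ small, $G$ lies in any given weak neighborhood of
$F$. Apply Lemma~\ref{lem:crit}.

\emph{Necessity.} Let $x\in X$ and $(G,r)\ll(\delta_x,0)$. For forks we only
use $G^+$, and write it $G$. We claim that for every $\rho\in\V_1X$ there is
an $s\in(0,1]$ such that, with $\rho_s=(1-s)\delta_x+s\rho$,
\begin{equation}\label{eq:nec}
  G(h)\le r+\max(\rho(h),\rho_s(h))\qquad(h\in L).
\end{equation}
If the Scott topology is the weak topology, this holds because
$\rho_s\to\delta_x$ weakly as $s\downarrow0$. For sublinear or arbitrary
previsions, it holds because $\max(\rho,\rho_s)$ increases to
$\max(\rho,\delta_x)\ge\delta_x$. For superlinear previsions, it holds because
$\min(\delta_x,\rho_s)$ increases to $\delta_x$.

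The open sets $\{w(b,\cdot)<1\}$ cover $X$. So there are finite sets $S_n$,
$n\ge1$, such that $O_n=\bigcup_{b\in S_n}\{w(b,\cdot)<1\}$ satisfies
$G(\chi_{O_n})\ge1-4^{-n}$. If no $S_n$ is a root set, pick $y_n$ with
$d(b,y_n)\ge4^n$ for all $b\in S_n$. Let $\rho=\sum2^{-n}\delta_{y_n}$ and
$h_n=\max_{b\in S_n}(4^n-w(b,\cdot))^+$. Then
$G(h_n)\ge(4^n-1)(1-4^{-n})\ge4^n-2$. Since $h_n(y_n)=0$, the right-hand side
of (\ref{eq:nec}) is at most $r+4^n-s2^n$. This is absurd for large $n$, so
$X$ has a finite root set.

Suppose that the kind is linear, sublinear or forks, so that $G$ is sublinear,
and that $X$ has no root. By Lemma~\ref{lem:min}, there are points $o,o'$ with
no common lower bound. Take $x=o$ and $\rho=\delta_{o'}$. The maps
$h=\min(M,d(\cdot,o))$ and $h'=\min(M,d(\cdot,o'))$ satisfy $h+h'\ge M$. So
$M\le G(h)+G(h')\le2r+(1-s)M$ for all $M$, a contradiction. \qed

\subsection{Algebraicity}

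\begin{thm}[Algebraicity, unbounded quasi-metric]\label{thm:alg}
For each of the five kinds, $Y$ is algebraic and its Scott topology is the
weak topology if and only if the roots of $X$ are dense. For sublinear,
superlinear and arbitrary previsions, algebraicity of $Y$ alone implies the
condition.
\end{thm}
\proof \emph{Sufficiency.} The topology is given by Theorem~\ref{thm:cont}.
Let $U$ be a weakly open neighborhood of $F\in Y$, and $\epsilon>0$. The proof
of that theorem, with $F_0=\delta_o$, yields $G\in U$ with $D(G,F)<\epsilon$,
of the form $G=\Phi(\delta_{x_1},\dots,\delta_{x_m})$. Here $\Phi$ is a
max-min expression in convex combinations (a pair of them for forks), of the
shape listed in Lemma~\ref{lem:finite}. It is monotonic, and commutes with the
addition of constants.

Apply Lemma~\ref{lem:spread} at each $x_j$ to obtain $\lambda^j$ and
$\lambda^j_n$. With suitable parameters, $G'=\Phi(\lambda^1,\dots,\lambda^m)$
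is in $U$ and $D(G',F)<\epsilon$. The simple forms
$G_n=\Phi(\lambda^1_n,\dots,\lambda^m_n)$ are in $Y$, and
\[ D(G',G_n)\le\max_jD(\lambda^j,\lambda^j_n)\to0,\qquad
   T(G_n,G')\le\max_jT(\lambda^j_n,\lambda^j)\to0. \]
The atoms of $G_n$ are minimal, hence roots. So there is a $C_n$ with
$G_n(h)\le C_n$ when $\inf h=0$, and then
$G_n(h)\le(1-\eta)G_n(h)+\eta C_n$ for every $\eta$. By
Lemma~\ref{lem:reserve}, $G_n\app_\theta G'$ for every $\theta>T(G_n,G')$. By
(\ref{eq:shift}), $G'$ is self-approximating and $G'\app_\epsilon F$. Apply
Lemma~\ref{lem:crit}.

\emph{Necessity.} By Theorem~\ref{thm:cont}, there are $S$ and $F_0$ as in its
proof. Any non-empty open set contains a point $b$ such that
$O=\{w(b,\cdot)<\infty\}$ contains a point $x$. Since $\delta_x$ is a weak
limit of center points, some center point $G$ has $G(\chi_O)>0$. Now
$D(F_0,G)\le C$, so $D(G,F_0)<\infty$ by Corollary~\ref{cor:minimal}. For each
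$o\in S$ we get $G(d(\cdot,o))<\infty$, so $d(\cdot,o)$ is finite somewhere on
$O$, and $b\preceq o$. Hence $b$ is a root. \qed

\subsection{Subnormalized Functionals}\label{sec:sub}

We add a bottom element, as Edalat did for valuations \cite{Eda95}. Let
$X_\bot=X\cup\{\bot\}$, with $d(\bot,x)=0$ and $d(x,\bot)=\infty$ for $x\in X$.
A directed family of balls is either eventually in $\B X$ or entirely centered
at $\bot$, and $(\bot,r+\epsilon)\ll(\bot,r)$. So $X_\bot$ is continuous, $X$
is an open subspace of it, and $\bot$ is its only root.

For a subnormalized $F$ on $X$, let $F_\bot(h)=h(\bot)+F(h_{|X}-h(\bot))$, or
$\infty$ if $h(\bot)=\infty$. Subnormalization makes $F_\bot$ monotonic. It is
Scott-continuous: if $h_i\uparrow h$ and $h(\bot)<\infty$, then
$h_i-h_i(\bot)\ge(h_i-h(\bot))^+\uparrow h-h(\bot)$. The map $F\mapsto F_\bot$
is a bijection onto the normalized functionals of the same kind on $X_\bot$;
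its inverse extends test maps by $0$ at $\bot$. It preserves every $D^a$ and
is a homeomorphism for the weak topologies. Theorems~\ref{thm:cont}
and~\ref{thm:alg} now give the following.

\begin{cor}
Under $D$, the space of subnormalized functionals of each kind is continuous
and carries the weak topology. It is never algebraic. \qed
\end{cor}

\section{The Bounded Quasi-Metrics}\label{sec:bounded}

\subsection{Algebraicity}

\begin{lem}\label{lem:trunc}
For $0<a<\infty$, the space $X_a=(X,\min(d,a))$ is continuous. It has the same
topology and the same set $L^a$ as $X$. On normalized functionals, its
quasi-metric $D$ is the quasi-metric $D^a$ of $X$.
\end{lem}
\proof The two orders agree on balls whose radii differ by less than $a$, and
every directed family has a cofinal part with such radii. By (B1), $X_a$ is
complete, with the same limits as $X$. By (B2), it has the same set $L^a$,
hence the same topology. Let $\tau$ be that topology. If $w(b,x)<\epsilon$,
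then $b\app_\epsilon x$ in $X_a$: use the neighborhood
$\{w(b,\cdot)<\epsilon+d(x,x')\}$ of $x'$ if $d(x,x')<a$, and $X$ otherwise. So
$X_a$ is continuous by Lemmas~\ref{lem:w} and~\ref{lem:crit}. Finally, a test
map on $X_a$ with infimum $0$ is in $L^a$. \qed

\begin{thm}[Algebraicity, bounded quasi-metrics]\label{thm:bounded}
Let $X$ be a continuous Yoneda-complete space and $0<a<\infty$. Under $D^a$,
the normalized linear, sublinear, superlinear or arbitrary previsions, and the
normalized forks, each form an algebraic Yoneda-complete space whose Scott
topology is the weak topology. The same holds for the subnormalized ones.
\end{thm}
\proof Every point of $X_a$ is a root, so Theorem~\ref{thm:alg} applies. For
subnormalized functionals, use $(X_\bot)_a$ and Section~\ref{sec:sub}. \qed

\subsection{Valuations of Arbitrary Mass}

\begin{thm}[Algebraicity of $\V X$]\label{thm:allval}
For $0<a<\infty$, the space $\V X,D^a$ of all continuous valuations, finite or
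not, is algebraic, and its Scott topology is the weak topology.
\end{thm}
\proof Replace $X$ by $X_a$. Let $\nu\in\V X$, $\epsilon>0$, and let $U$ be a
neighborhood of $\nu$ given by finitely many conditions $\rho(O_j)>c_j$, with
$O_j$ open and $c_j\in\Rp$. Choose $\theta>0$ with
$\theta\sum_j(c_j+1)<\epsilon$. Write $O_j$ as the trace of a Scott-open set
$\mathcal O_j$ of balls of radius less than $\theta$.

The image of $\nu$ on $\B X$ is a directed supremum of simple valuations
\cite[Theorem~IV-9.16]{GHK03}. One of them, $\sigma$, has
$\sigma(\mathcal O_j)>c_j$ for all $j$. Restrict $\sigma$ to $\mathcal O_j$,
scale it down to a mass in $(c_j,c_j+1]$, and take the coefficientwise maximum
over $j$. This gives $\sum p_i\delta_{(b_i,r_i)}\le\sigma$. The valuation
$\beta=\sum p_i\delta_{b_i}$ is in $U$. Integrating $(b,r)\mapsto(h(b)-r)^+$
shows that $D^a(\beta,\nu)\le\sum p_ir_i<\epsilon$.

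By Lemma~\ref{lem:spread} at each $b_i$, there is a $\mu=\sum p_i\lambda^i\in U$
with $D^a(\mu,\nu)<\epsilon$. Let $\mu_n=\sum p_i\lambda^i_n$. For all
$\rho\in\V X$, (\ref{eq:T}) gives
\[ D^a(\mu,\rho)-D^a(\mu,\mu_n)\le T^a(\mu_n,\rho)
   \le D^a(\mu,\rho)+T^a(\mu_n,\mu). \]
Thus $D^a(\mu,\cdot)$ is the uniform limit of the maps $T^a(\mu_n,\cdot)$, and
is weakly upper semicontinuous. So $\mu$ is self-approximating, and
$\mu\app_\epsilon\nu$ strongly. Apply Lemma~\ref{lem:crit}. \qed

\subsection{Continuity is Necessary}\label{sec:converse}

\begin{thm}[Converse]\label{thm:converse}
Let $X$ be any Yoneda-complete space. Assume that $\V_1X,D^a$ is continuous
and that its Scott topology is the weak topology, either for all finite $a$ or
for $a=\infty$. Then $X$ is continuous.
\end{thm}
\proof We first prove: $(*)$ for every open neighborhood $O$ of a point $x$,
and all $M,\epsilon\in(0,\infty)$, there is a $u\in O$ such that every $x'$ has
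a neighborhood on which $\min(M,d(u,\cdot))\le\epsilon+d(x,x')$.

Take $a\ge M$ as in the hypothesis, and let $W$ be the map $w$ of the
continuous space $\V_1X,D^a$. Let $e_y=\min(M,d(\cdot,y))$ and
$\omega_\mu(y)=W(\mu,\delta_y)$. By Lemma~\ref{lem:w}, $\omega_\mu$ is upper
semicontinuous on $X$, $\mu(e_y)\le\omega_\mu(y)$, and
$\omega_\mu(y')\le\omega_\mu(y)+d(y,y')$. Let $\theta=\epsilon/(4+M)$. The same
lemma gives $\mu$ with $\omega_\mu(x)<\theta$ and $\mu(O)>1/2$. With
$O'=\{\omega_\mu<\theta\}$, it also gives $\nu$ with $\omega_\nu(x)<\theta$ and
$\nu(O')>1-\theta$.

Let $A\subseteq X$ be finite. Extend $\nu$ to a finitely additive measure on
the finite Boolean algebra generated by $O'$ and the sets $\{e_y>k\theta\}$,
$y\in A$, $k\in\mathbb N$ \cite[Section~IV-9]{GHK03}. Move the mass of each
atom contained in $O'$ to a point of that atom, and the remaining mass to $x$.
We get a probability $\sum q_i\delta_{v_i}$ on $O'$ with
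$\sum q_ie_y(v_i)\le\omega_\nu(y)+\theta(1+M)$ for $y\in A$. By the triangle
inequality,
\[ g_y:=\big(e_y-\omega_\nu(y)-\theta(1+M)\big)^+\le\sum_iq_ie_{v_i}
   \qquad(y\in A). \]
So $\mu(\max_{y\in A}g_y)\le\theta$. By Scott-continuity,
$\mu(\sup_{y\in X}g_y)\le\theta$. Hence some $u\in O$ has $g_y(u)\le2\theta$
for all $y$, that is, $\min(M,d(u,\cdot))\le\omega_\nu+\theta(3+M)$. Since
$\omega_\nu\le\theta+d(x,x')$ near $x'$, this proves $(*)$.

Now let $\epsilon<1$, and take $u$ from $(*)$ with $M=1$. Then
$d(u,\cdot)\le\epsilon$ on an open neighborhood $O''$ of $x$. Given $x'$ with
$d(x,x')<\infty$, apply $(*)$ to $O''$ with $M>\epsilon+d(x,x')$. This shows
that $d(u,\cdot)\le2\epsilon+d(x,x')$ near $x'$. So $u\app_{2\epsilon}x$, with
$\tau$ the Scott topology, and Lemma~\ref{lem:crit} applies. \qed

\section{The Case of Probability Valuations}\label{sec:val}

If $X$ is a complete metric space, then so is $\V_1X,D$, which is therefore
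algebraic even when $X$ has no root. We now find the condition that covers
both this case and the rooted one. Again $X$ is continuous, and $\V_1X$
carries $D$.

\subsection{Local Roots}\label{sec:local}

\begin{defi}[Local roots]
A \emph{local root} at $x$ is a point $x^-$ such that, for some finite
$C_x\ge1$,
\[ d(x^-,y)\le C_x(1+d(y,x))\quad\text{for all }y\in X. \]
$X$ has \emph{uniform local roots} if every point has one, with the same
constant.

Suppose that a local root $x^-$ is chosen at every $x$. For a finite set $E$,
let $d_E(u,v)$ be the least cost of a path from $u$ to $v$, where ordinary
steps are charged according to $d$, and jumps from $e\in E$ to $e^-$ are free.
$X$ has \emph{almost uniform local roots} if, for every $A\subseteq X$, there
are a finite $E\subseteq A$ and a finite $C\ge1$ such that every $x\in A$ has a
point $z$ with
\begin{equation}\label{eq:aulr}
  d(z,x)\le C,\qquad d_E(z,y)\le C(1+d(y,x))\quad\text{for all }y\in X.
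\end{equation}
\end{defi}
Uniform local roots are almost uniform, with $E=\emptyset$.
Theorem~\ref{thm:Vcont} will show that the choice of the points $x^-$ does not
matter. The map $d_E$ satisfies the triangle inequality, and $d_E(\cdot,y)$ is
$1$-Lipschitz and lower semicontinuous. When $x^-=x$, the condition is a
coarse form of the reversibility bounds used for asymmetric Wasserstein spaces
in \cite{KZ21}.

\begin{lem}\label{lem:conf}
Assume that $X$ has almost uniform local roots. For every $C$ there is a $C'$
such that, whenever $x,z,E$ satisfy (\ref{eq:aulr}),
\[ d_E(z,y)\le C'(1+d(x,x')+d(y,x'))\quad\text{for all }x',y\in X. \]
\end{lem}
\proof Let $R=1+d(x,x')+d(y,x')$ be finite. It suffices to find $u$ with
$d(u,x),d(u,y)\le C_0R$, where $C_0$ depends only on $X$, because
$d_E(z,y)\le d_E(z,u)+d(u,y)$.

Take $E_1,C_1$ for $A=X$, and the point $z'$ associated with $x'$. There are
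$d_{E_1}$-paths of cost at most $C_1R$ from $z'$ to $x$ and to $y$. If neither
has a jump, let $u=z'$. Otherwise $d(z',e)\le C_1R$ for some $e\in E_1$, and we
let $u=e^-$. Then $d(u,z')\le C_e(1+C_1R)$, which deals with a path without
jumps.

Consider a path that jumps at $e_1,\dots,e_j$. If $v\preceq e$ and
$v\preceq e_i$, then $e_i^-\preceq v\preceq e$. Applying this to
$v=z',e_1^-,\dots,e_{j-1}^-$ in turn gives $e_j^-\preceq e$. So $d(u,e_j^-)$ is
finite, and bounded in terms of $E_1$ only. The distance from $e_j^-$ to the
end of the path is at most $C_1R$. \qed

\subsection{Linear Duality}

Every $\nu\in\V_1X$ extends to a Borel measure
(\cite[Section~11.1]{GL17}, \cite{dB19}), which we also write $\nu$.

\begin{lem}\label{lem:discrete}
For every $\epsilon>0$, every weak neighborhood of $\nu\in\V_1X$ contains a
discrete $\beta\in\V_1X$ with $T(\beta,\nu)\le\epsilon$.
\end{lem}
\proof Let $H\subseteq L$ be finite and $\theta>0$. Partition $X$ into finitely
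many Borel sets $\bigcap_{h\in H}\{c_h<h\le c_h+\theta\}$. Such a piece lies in
the open set $O=\bigcap_h\{h>c_h\}$, which is covered by the sets
$\{w(b,\cdot)<\epsilon\}$, $b\in O$. As $\nu$ is Scott-continuous, countably
many of them cover $O$ up to a null set. So there is a countably valued
measurable map $b(\cdot)$ with $w(b(x),x)<\epsilon$ and $h(b(x))>h(x)-\theta$
for $h\in H$, almost everywhere. Its law $\beta$ has
$\beta(h)\ge\nu(h)-\theta$ on $H$, and $\beta(t)\le\nu(\hat t)+\epsilon$ for
all $t$. \qed

We need Kantorovich duality only when one marginal is discrete.

\begin{lem}\label{lem:dual}
Let $\beta=\sum p_n\delta_{b_n}\in\V_1X$, with all $p_n>0$ and repetitions
allowed.
\begin{enumerate}
\item If $\nu\in\V_1X$ and $T(\beta,\nu)<\infty$, there are Borel maps
  $f_n\ge0$ with $\sum f_n=1$, $\int f_n\,d\nu=p_n$ and
  $\sum\int w(b_n,\cdot)f_n\,d\nu\le T(\beta,\nu)$.
\item If $\mu\in\V_1X$ is discrete and $D(\mu,\beta)<\infty$, then
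  $\mu=\sum p_n\mu_n$ for some discrete $\mu_n\in\V_1X$ with
  $\sum p_n\mu_n(d(\cdot,b_n))\le D(\mu,\beta)$.
\end{enumerate}
\end{lem}
\proof Let $c_n\colon X\to[0,\infty]$ be Borel maps. The sequences $f=(f_n)$ in
$L^\infty(\nu)$ with $f_n\ge0$ and $\sum f_n\le1$ form a convex set, compact
for the product of the weak$^*$ topologies. For finitely supported
$(t_n)\ge0$, the expression
$\sum\int c_nf_n\,d\nu+\sum t_n(p_n-\int f_n\,d\nu)$ is affine in each argument
and lower semicontinuous in $f$. The minimax theorem (\cite{Fan53}; see
\cite[Section~14.1]{GL17} for values in $\R\cup\{\infty\}$) gives
\[ \min\Big\{\sum_n\int c_nf_n\,d\nu\Bigm|\forall n\ \int f_n\,d\nu\ge p_n\Big\}
   =\sup_t\Big(\sum_np_nt_n-\int\max_n(t_n-c_n)^+d\nu\Big). \]
The constraints force $\int f_n\,d\nu=p_n$ and $\sum f_n=1$ almost everywhere.
For (1), take $c_n=w(b_n,\cdot)$. For (2), take $\nu=\mu$ and
$c_n=d(\cdot,b_n)$. Then $h=\max_nt_n-\max_n(t_n-c_n)^+$ is in $L$, and the
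term under the supremum is at most $\mu(h)-\beta(h)$. \qed

\subsection{Continuity}

\begin{prop}\label{prop:key}
Assume that $X$ has almost uniform local roots. Let $\beta\in\V_1X$ be
discrete and $\kappa>0$. By moving a total mass at most $\kappa$ in $\beta$,
one obtains a discrete $\mu$ such that $\mu\app_\epsilon\nu$ for all
$\nu\in\V_1X$ and $\epsilon>T(\beta,\nu)+\kappa$. If the local roots are
uniform, mass is only moved from points $b$ to $b^-$.
\end{prop}
\proof Write $\beta=\sum_{n\ge1}p_n\delta_{b_n}$ with all $p_n>0$. Take $E$,
$C$ and points $z_n$ satisfying (\ref{eq:aulr}) for $A=\{b_n\mid n\ge1\}$. In
the uniform case take $E=\emptyset$ and $z_n=b_n^-$. Let
\[ \mu=\sum_{n\le k}p_n\big((1-\eta)\delta_{b_n}+\eta\delta_{b_n^-}\big)
      +\sum_{n>k}p_n\delta_{z_n}. \]
Choose $k$ large and then $\eta>0$ small, so that
$E\subseteq\{b_1,\dots,b_k\}$, the mass moved is at most $\kappa$, and
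\begin{equation}\label{eq:cost}
  \eta\sum_{n\le k}p_nd(b_n^-,b_n)+\sum_{n>k}p_nd(z_n,b_n)\le\kappa.
\end{equation}
Let $u_n=b_n$ for $n\le k$ and $u_n=z_n$ for $n>k$.

\emph{Two estimates.} For $h\in L$, let
$\Delta=\sum_{n\le k}\big(h(b_n)-h(b_n^-)+d(b_n^-,b_n)\big)$, a sum of
non-negative terms. For every $\pi\le\eta\min_{n\le k}p_n$,
\begin{equation}\label{eq:gain}
  \mu(h)\le\sum_np_nh(u_n)+\eta\sum_{n\le k}p_nd(b_n^-,b_n)-\pi\Delta.
\end{equation}
A cheapest path need not use a jump twice, so $h(z_n)-h(y)\le\Delta+d_E(z_n,y)$.
For $n\le k$, $h(b_n)-h(y)\le\Delta+d(b_n^-,y)$. By Lemma~\ref{lem:conf}, there
is a $C'$ such that, for all $h,n,x,y$,
\begin{equation}\label{eq:loss}
  h(u_n)-h(y)\le\Delta+C'\big(1+w(b_n,x)+w(y,x)\big).
\end{equation}
We shall use (\ref{eq:loss}) only on an event of probability at most $\pi$, so
that $\Delta$ cancels.

\emph{The neighborhood.} Let $D(\nu,\nu')<\infty$ and $\theta>0$. By
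Lemma~\ref{lem:dual}, there is a random pair $(N,x)$, with laws $(p_n)$ and
$\nu'$, such that $\Ex\,w(b_N,x)\le T(\beta,\nu')<\infty$. Choose $\pi>0$ as
above, and so small that $C'(1+w(b_N,x))$ has integral at most $\theta$ on
every event of probability at most $\pi$. Choose $m$ and $M$ so that, with
probability at least $1-\pi/2$, both $N\le m$ and $w(b_N,x)<M-\theta$. Choose
$c>0$ with $3cm/\theta\le\pi/2$ and $(2C'+1)c\le\theta$. Let
\[ g_n=(M-w(b_n,\cdot))^+,\qquad
   U=\{\rho\mid\rho(g_n)>\nu'(g_n)-c\text{ for all }n\le m\}. \]

\emph{The transport.} Let $\rho\in U$ with $D(\rho,\nu')\le c$. Take a discrete
$\rho'\in U$ with $T(\rho',\rho)\le c$, so that $T(\rho',\nu')\le2c$. By
Lemma~\ref{lem:dual} again, we can adjoin a random point $y$ of law $\rho'$,
conditionally independent of $N$ given $x$, with $\Ex\,w(y,x)\le2c$.

For $n\le m$, the variable $g_n(x)-g_n(y)+w(y,x)$ is non-negative, with
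expectation at most $3c$. By Markov's inequality, outside an event $B$ of
probability at most $\pi$, we have $N\le m$ and $g_N(y)>g_N(x)-\theta>0$. So,
outside $B$, $w(b_N,y)\le w(b_N,x)+\theta$, and for every $h\in L$,
\[ h(u_N)-h(y)\le d(u_N,b_N)+w(b_N,x)+\theta. \]
Integrate this outside $B$, and (\ref{eq:loss}) on $B$. With (\ref{eq:cost})
and (\ref{eq:gain}), we obtain
\[ \mu(h)-\rho'(h)\le\kappa-\pi\Delta+T(\beta,\nu')+\theta
   +(\pi\Delta+\theta+2cC'). \]
Since $D(\rho',\rho)\le c$, it follows that
$D(\mu,\rho)\le\kappa+T(\beta,\nu)+D(\nu,\nu')+3\theta$. For small $\theta$
this is at most $\epsilon+D(\nu,\nu')$. \qed

For the converse we use a gliding hump argument, as in the classical proof of
the uniform boundedness principle. Fix $\nu=\sum_{n\ge1}2^{-n}\delta_{x_n}$.
For a sequence $\rho=(\rho_n)$ in $\V_1X$, let
\[ \rho^{[k]}=\sum_{n\le k}2^{-n}\delta_{x_n}+\sum_{n>k}2^{-n}\rho_n,\qquad
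   c_k(\rho)=\sum_{n>k}2^{-n}\rho_n(d(\cdot,x_n)). \]

\begin{lem}\label{lem:hump}
If $(\mu,r)\ll(\nu,0)$, there is a $c>0$ such that, for all large enough $k$
and all $\rho$, $c_k(\rho)\le c$ implies $D(\mu,\rho^{[k]})\le r$.
\end{lem}
\proof If the implication holds for one $k$, it holds for all larger ones,
since we may take $\rho_n=\delta_{x_n}$ in between. Suppose that it fails for
every $k$ with $c=2^{-k}$. Let $k_1=1$. Given $k_j$, pick $\rho^j$ with
$c_{k_j}(\rho^j)\le2^{-k_j}$, and $h_j\in L$ with
$\mu(h_j)-(\rho^j)^{[k_j]}(h_j)>r$. As $h_j$ is bounded, this inequality
survives any change of the entries beyond some $k_{j+1}>k_j$. Let
$\rho_n=\rho^j_n$ for $k_j<n\le k_{j+1}$. Then $c_1(\rho)<\infty$, so the balls
$(\rho^{[k]},c_k(\rho))$ increase to $(\nu,0)$. Yet $D(\mu,\rho^{[k_j]})>r$
for all $j$, contradicting $(\mu,r)\ll(\nu,0)$. \qed

\begin{thm}[Continuity of $\V_1X$]\label{thm:Vcont}
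$\V_1X,D$ is continuous if and only if $X$ has almost uniform local roots.
\end{thm}
\proof Sufficiency follows from Lemma~\ref{lem:discrete},
Proposition~\ref{prop:key} and Lemma~\ref{lem:crit}, since moving a small
enough mass keeps a valuation inside a given weakly open set.

Assume that $\V_1X$ is continuous. By Lemma~\ref{lem:discrete}, every formal
ball has a ball $(\mu,r)$ way below it, with $\mu$ discrete and $r>0$.

\emph{Step 1: for every $x$ there are a finite set $S$ and a constant $C$ with
$\min_{o\in S}d(o,y)\le C(1+d(y,x))$ for all $y$.} Take such a ball
$(\mu,r)\ll(\delta_x,0)$, and apply Lemma~\ref{lem:hump} with all $x_n=x$. We
get $\gamma\in(0,1)$ such that $D(\mu,(1-s)\delta_x+s\delta_y)\le r$, whenever
$R=d(y,x)$ is finite and $s=\gamma/(1+R)$. By Lemma~\ref{lem:dual}(2) and
Markov's inequality,
\begin{equation}\label{eq:mass}
  \mu\{u\mid d(u,y)\le2r(1+R)/\gamma\}\ge\frac{\gamma}{2(1+R)}.
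\end{equation}
Since $\mu(d(\cdot,x))\le r$, we have $R\,\mu\{d(\cdot,x)>R/2\}\to0$ as
$R\to\infty$. So there is an $R_0\ge1$ such that, if $R\ge R_0$, some $u$ has
$d(u,x)\le R/2$ and $d(u,y)\le4rR/\gamma$. Iterating, we find for any
$y\preceq x$ a point $y'$ with $d(y',x)<R_0$ and $d(y',y)\le8r\,d(y,x)/\gamma$.
Let $S$ be a finite set of atoms of $\mu$ of total mass more than
$1-\gamma/(2+2R_0)$. By (\ref{eq:mass}) for $y'$, some $o\in S$ has
$d(o,y')\le2r(1+R_0)/\gamma$. This proves Step~1. Note that $o\preceq x$ for
all $o\in S$.

\emph{Step 2: every $x$ has a local root.} A $\preceq$-least element of $S$ is
one. If there is none, Lemma~\ref{lem:min} gives $o,o'\preceq x$ with no common
lower bound. Let $\nu=\frac12(\delta_o+\delta_{o'})$, and take a new ball
$(\mu,r)\ll(\nu,d(o',x))$ with $\mu$ discrete. Let
$\rho_s=(\frac12+s)\delta_o+(\frac12-s)\delta_x$. The balls $(\rho_s,sd(o,x))$
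increase to $(\rho_0,0)\ge(\nu,d(o',x))$. So $D(\mu,\rho_s)<\infty$ for some
$s>0$, and also $D(\mu,\nu)<\infty$. By Lemma~\ref{lem:dual}(2), $\mu$ has mass
at least $\frac12+s$ below $o$ and at least $\frac12$ below $o'$. This is
impossible.

\emph{Step 3: any choice of local roots is almost uniform.} Suppose that this
fails for $A$. Choose $x_n\in A$ inductively, so that no $z$ satisfies
(\ref{eq:aulr}) with $x=x_n$, $E=\{x_1,\dots,x_{n-1}\}$ and $C=8^n$. Let
$\nu=\sum2^{-n}\delta_{x_n}$ and $(\mu,r)\ll(\nu,0)$, with $\mu$ discrete.
Write $\mu=\sum2^{-n}\mu_n$ with $\sum2^{-n}\mu_n(d(\cdot,x_n))\le r$. Take $c$
and $k$ from Lemma~\ref{lem:hump}, with $k$ so large that the part $n>k$ of
that sum is at most $c/2$. Let $E=\{x_1,\dots,x_k\}$.

Fix $n>k$ and $y\preceq x_n$, and let $s=1/(1+2d(y,x_n)/c)$. Let
$\rho_n=(1-s)\mu_n+s\delta_y$, and $\rho_m=\mu_m$ for $m\ne n$. Then
$c_k(\rho)\le c$. After cancellation, $D(\mu,\rho^{[k]})\le r$ reads
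\[ 2^{-n}s\,(\mu_n(h)-h(y))\le r+\sum_{m\le k}2^{-m}(h(x_m)-\mu_m(h))
   \qquad(h\in L). \]
Take $h=\min(M,d_E(\cdot,y))$. For $m\le k$,
\[ h(x_m)\le h(x_m^-)\le\mu_m(h)+C_{x_m}\big(1+\mu_m(d(\cdot,x_m))\big). \]
So the right-hand side of the previous display is bounded independently of
$n$, $y$ and $M$. Hence there is a $K$ such that
\[ \mu_n(d_E(\cdot,y))\le K2^n(1+d(y,x_n))\qquad(n>k,\ y\in X). \]
Average this over $y$ according to $\mu_n$, and use
$\mu_n(d(\cdot,x_n))\le r2^n$. Some atom $z$ of $\mu_n$ then satisfies
$d(z,x_n)+\mu_n(d_E(z,\cdot))\le K'4^n$, with $K'$ independent of $n$. (All
these integrals are countable sums.) By the triangle inequality,
$d_E(z,y)\le K'4^n+K2^n(1+d(y,x_n))$ for all $y$. Enlarging $E$ only lowers
$d_E$, so for large $n$ this contradicts the choice of $x_n$. \qed

\subsection{Algebraicity}

\begin{thm}[Algebraicity of $\V_1X$]\label{thm:Valg}
$\V_1X,D$ is algebraic if and only if $X$ has uniform local roots and its
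minimal points are dense.
\end{thm}
\proof \emph{Necessity.} By Theorem~\ref{thm:Vcont}, $X$ has almost uniform
local roots. Let $O$ be non-empty and open. Some center point $\mu$ has
$\mu(O)>0$. By Lemma~\ref{lem:discrete}, there is a discrete $\beta$ with
$D(\beta,\mu)<\infty$ and an atom $b\in O$, of mass $p$ say. By
Corollary~\ref{cor:minimal}, $\mu$ and hence $\beta$ are minimal in $\V_1X$.
The valuation $\beta'=\beta+p(\delta_{b^-}-\delta_b)$ has
$D(\beta',\beta)<\infty$, so $p\,d(b,b^-)=D(\beta,\beta')$ is finite. Local
roots are minimal, so $b$ is minimal. This proves density.

Apply almost uniformity to the set $A$ of minimal points. For the resulting
$E\subseteq A$ we have $d\le d_E+\sum_{e\in E}d(e,e^-)$, and that sum is
finite. Given $x\in X$, pick $b$ with $w(b,x)<1$. Then $b\in A$ by
Lemma~\ref{lem:min}. By Lemma~\ref{lem:conf}, its associated point $z$ has
$d_E(z,y)\le C'(2+d(y,x))$ for all $y$. So $z$ is a local root at $x$, with a
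constant independent of $x$.

\emph{Sufficiency.} Let $C$ be the uniform constant. Let $U$ be a weakly open
neighborhood of $\nu$, and $\epsilon>0$. Take
$\sum_{n\ge1}p_n\delta_{b_n}\in U$ at distance less than $\epsilon$ to $\nu$.
For $k$ large, both properties survive if we replace $b_n$ by $b_n^-$ for all
$n>k$. They also survive if we then replace the $n$th Dirac mass, for every
$n$, by a valuation $\lambda^n$ from Lemma~\ref{lem:spread}, with a suitable
common $H$ and a small common parameter, at most $1$. Let
$\mu=\sum p_n\lambda^n$. By Lemma~\ref{lem:crit} and (\ref{eq:shift}), it
remains to show that $\mu$ is self-approximating.

Let $\theta>0$. For each $n$, pick one of the simple approximants $\beta^n$ of
$\lambda^n$, with $D(\lambda^n,\beta^n)\le\theta$ and
$T(\beta^n,\lambda^n)\le\theta$. Then $\beta=\sum p_n\beta^n$ has
$D(\mu,\beta)\le\theta$ and $T(\beta,\mu)\le\theta$. The numbers $d(u,u^-)$ are
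bounded over the atoms $u$ of $\beta$. Indeed, $\beta^1,\dots,\beta^k$ have
finitely many atoms, all minimal. An atom $u$ of $\beta^n$, $n>k$, has
$d(u,b_n^-)\le1$, so $d(u^-,b_n)\le2C+1$ and $d(u,u^-)\le1+C(2C+2)$.

Proposition~\ref{prop:key}, with $\kappa$ small, therefore gives $\mu'$ with
$D(\beta,\mu')\le\theta$ and $\mu'\app_{2\theta}\mu$. By (\ref{eq:shift}),
$\mu\app_{4\theta}\mu$. \qed

\begin{exa}\rm
\begin{enumerate}
\item In a metric space every point is minimal and is its own local root, with
  constant $1$. A root is a uniform local root at every point.
\item In a poset, a local root at $x$ is a least element of
  $\{y\mid y\le x\}$. So for a continuous dcpo $X$, the dcpo $\V_1X$ is
  continuous if and only if $X$ is a disjoint sum of pointed dcpos. For two
  incomparable points below a third, $X$ is algebraic and $\V_1X,D$ is not
  even continuous.
\item With $d(x,y)=(x-y)^+$, the space $\V_1X,D$ is algebraic for
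  $X=[0,\infty]$, and is not continuous for $X=(-\infty,\infty]$.
\item Add a point $o$ to the metric half-line $[0,\infty)$, with $d(o,x)=x$ and
  $d(x,o)=\infty$. The only local root at $x$ is $o$, and $C_x\ge x$, so there
  are no uniform local roots. One jump $e\mapsto o$ gives
  $d_{\{e\}}(x,o)\le e+d(o,x)$, so the local roots are almost uniform.
\end{enumerate}
\end{exa}

\section{Open Questions}

\begin{enumerate}
\item For which $X$ are the normalized forks continuous, or algebraic, under
  $D$, if we do not ask for the weak topology? These are the two entries
  missing from the table.
\item For which $X$ does $\V_1X,D$ carry the weak topology, if we do not ask
  for continuity?
\item Is there an analogue of Theorem~\ref{thm:converse} for the non-linear
  kinds?
\end{enumerate}

\end{document}
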